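\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Sharp damping conditions for the global attractor]{Sharp damping conditions for the global attractor of the plate equation with nonlocal nonlinearity in $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B41, 35L76, 74K20, 93B07}
\keywords{plate equation, global attractor, observability, parametric resonance}

\begin{abstract}
We study the damped plate equation in $\R^n$ with the nonlinearity $f(\|u\|_{L^p})|u|^{p-2}u$ in the whole energy-subcritical range. If the damping coefficient is positive almost everywhere, or if there is no external force, a global attractor exists exactly when the Schr\"odinger equation is observable from this coefficient. The attractor is then bounded in $H^4\times H^2$ and has finite fractal dimension. If the coefficient vanishes on a ball, there are a smooth nonlinearity and a smooth force for which no global attractor exists. For $n\le7$ we characterize the coefficients that give an attractor for all nonlinearities of this form and all forces.
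\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to determine the damping coefficients $\alpha\ge0$ for which the equation
\begin{equation}\label{eq0}
u_{tt}+\Delta^2u+\alpha(x)u_t+\lambda u+f(\|u(t)\|_{L^p(\R^n)})|u|^{p-2}u=h(x),\quad (t,x)\in(0,\infty)\times\R^n,
\end{equation}
has a global attractor in $H^2(\R^n)\times L^2(\R^n)$. For constant $f$, it describes a plate on a nonlinear elastic foundation. For general $f$, the stiffness of the foundation responds to the overall size of the deflection.

Attractors of plate equations with local nonlinearities in $\R^n$ were obtained through tail estimates, see \cite{Kh}. A nonlocal term is not weakly continuous, and it couples the motion near the origin to the motion at infinity. Arat, Khanmamedov and Simsek \cite{AKS} treated the term $f(\|\nabla u\|_{L^2})\Delta u$ with uniformly positive damping. For \eqref{eq0}, Khanmamedov and Simsek \cite{KS} proved that a global attractor exists if
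\begin{equation}\label{old}
\alpha>0\ \text{a.e.},\qquad \alpha\ge\alpha_0>0\ \text{a.e. outside a ball},\qquad p(n-4)\le2n-4 .
\end{equation}
As far as we know, this is still the best result for \eqref{eq0}. Khanmamedov and Yayla \cite{KY} allowed the weak damping in the model of \cite{AKS} to vanish where a strong damping acts. For that model with weak damping alone, they list the case where $\alpha$ vanishes on a set of positive measure as open. More recently, Loyola \cite{Lo}, building on \cite{LL}, obtained stabilization and attractors for plates damped on a set from which the Schr\"odinger equation is observable. His results concern compact manifolds of dimension at most three, smooth damping, and local analytic nonlinearities.

We replace the second condition in \eqref{old} by Schr\"odinger observability, and show that the latter is necessary. We replace the third by $p(n-4)<2n$, and we prove that the attractor is regular and finite dimensional. The first condition is not needed if $h=0$. For $n\le7$ it can be weakened to the requirement that $\alpha$ does not vanish on any ball. This requirement is sharp: for every $\alpha$ vanishing on a ball we construct $f$ and $h$ such that \eqref{eq0} with $p=2$ has no global attractor.

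The main obstacle is that the damping may now be weak on most of the space, so the tail estimates of \cite{KS} are not available. We follow the compactness-uniqueness scheme of \cite{DLZ,JL}. Our limit equations at infinity have rough coefficients and a nonlinearity that need not be analytic, so we use a Liouville theorem in place of unique continuation. Its proof borrows Pausader's idea \cite{P2} of a virial identity in a direction orthogonal to the momentum. We conclude with a quasi-stability estimate in the sense of Chueshov and Lasiecka \cite{CL}.

Section 2 contains the setting and the results. In Section 3 we prove several lemmas, deduce asymptotic compactness, and obtain the criterion for the existence of the attractor. Section 4 is devoted to the counterexample.

\section{Statement of the problem and the main results}

We write $\|\cdot\|_q$ for the norm of $L^q=L^q(\R^n)$, and $\|\cdot\|=\|\cdot\|_2$. Put
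\[
A=\Delta^2+\lambda,\qquad G(u)=|u|^{p-2}u,\qquad N(u)=f(\|u\|_p)G(u),\qquad 2^*=\tfrac{2n}{(n-4)^+}.
\]
The space $\cH=H^2\times L^2$ carries the norm $\|(u,v)\|_{\cH}^2=\|A^{1/2}u\|^2+\|v\|^2$. We use capitals for states: $U=(u,u_t)$, $W=(w,w_t)$. The problem is
\begin{equation}\label{eq}
u_{tt}+Au+\alpha(x)u_t+N(u)=h,\qquad U(0)=U_0\in\cH,
\end{equation}
under the standing assumptions
\begin{gather}
\lambda>0,\qquad \alpha\in L^\infty(\R^n),\qquad \alpha\ge0,\label{as1}\\
2\le p<2^*,\qquad h\in L^2,\qquad f:[0,\infty)\to[0,\infty)\ \text{is locally Lipschitz}.\label{as2}
\end{gather}

Since $N$ need not map $H^2$ to $L^2$, we use Strichartz estimates, as in \cite{P1}. Let $\sigma=p-1$. Take $b=2$ if $\sigma(n-4)<n$, and $b=\frac{2n}{n+2}$ otherwise. Let $b'$ be the conjugate exponent, $s=\sigma b$, and
\begin{gather*}
X_T=\{w:\ W\in C([0,T];\cH)\cap L^2(0,T;W^{2,b'}\times L^{b'})\},\\
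Y_T=L^{2\sigma}(0,T;L^s),\qquad Z_T=L^2(0,T;L^b)+L^1(0,T;L^2).
\end{gather*}
There are $\theta\in[0,1/\sigma)$ and $s_1>s$ such that
\begin{equation}\label{GN}
\|w\|_q\le C\|w\|_{H^2}^{1-\theta}\|w\|_{W^{2,b'}}^{\theta},\qquad s\le q\le s_1 .
\end{equation}
If $b=2$, take $\theta=0$. If $b<2$, the inequalities of H\"older and Sobolev give this estimate whenever $0\le\theta\le1$, $b'\le q<\infty$ and $\frac1q\ge\frac12-\frac{2+\theta}n$. Here $s>b'$, and the last inequality is strict for $q=s$, $\theta=1/\sigma$, because $p<2^*$.

By \eqref{GN}, $\|w\|_{Y_T}\le CT^\vartheta\|w\|_{X_T}$ with $\vartheta=\frac{1-\theta\sigma}{2\sigma}>0$. Hence, for $u,v$ in a bounded subset of $X_T$,
\begin{equation}\label{NL}
\begin{split}
\|N(u)-N(v)\|_{Z_T}&\le C(\|u\|_{Y_T}+\|v\|_{Y_T})^{\sigma-1}\|u-v\|_{Y_T}+C\|v\|_{Y_T}^\sigma\sup_{[0,T]}\|u-v\|_p\\
&\le CT^{\sigma\vartheta}\|u-v\|_{X_T}.
\end{split}
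\end{equation}

Next, consider the linear equation
\begin{equation}\label{lin}
w_{tt}+(A+\kappa)w+\beta(x)w_t=Q,
\end{equation}
where $\kappa\ge0$ is a constant and $\beta\in L^\infty$. Its solutions satisfy
\begin{equation}\label{Str}
\|w\|_{X_T}\le C(\|W(0)\|_{\cH}+\|Q\|_{Z_T}),
\end{equation}
uniformly for bounded $T$, $\kappa$ and $\|\beta\|_\infty$. Indeed, $A^{1/2}=-\Delta+K$ with a bounded Fourier multiplier $K$, so $z=w_t+iA^{1/2}w$ solves
\[
z_t+i\Delta z=Q+iKz-\kappa w-\beta w_t .
\]
For $T\le1$, the norm of $z$ in $C([0,T];L^2)\cap L^2(0,T;L^{b'})$ is at most $C(\|z(0)\|+\|z_t+i\Delta z\|_{Z_T})$. This is trivial for $b=2$ and is the endpoint estimate of \cite{KT} for $b<2$. We absorb the last three terms on short intervals and iterate. Since $-\Delta w=\operatorname{Im}z-Kw$ and $w,Kw\in H^2\subset L^{b'}$, we get \eqref{Str}.

\begin{theorem}\label{WP}
Assume \eqref{as1}--\eqref{as2}. Problem \eqref{eq} has a unique solution belonging to $X_T$ for all $T>0$. It satisfies
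\begin{equation}\label{en}
\Phi(U(t))+\int_0^t\|\sqrt\alpha\,u_t\|^2d\tau=\Phi(U_0),
\end{equation}
where $\Phi(U)=\frac12\|U\|_{\cH}^2+\frac1pF(\|u\|_p^p)-(h,u)$ and $F(z)=\int_0^zf(r^{1/p})dr$. If $U_0$ ranges over a bounded set, then $\|u(t+\cdot)\|_{X_T}$ is bounded uniformly in $t\ge0$ and $U_0$. If $v\in X_T$ solves the equation with $h+Q$ in place of $h$, then
\begin{equation}\label{Lip}
\|u-v\|_{X_T}\le C(\|U(0)-V(0)\|_{\cH}+\|Q\|_{Z_T}),
\end{equation}
with $C$ depending on $T$ and on bounds for $u,v$ in $X_T$.
\end{theorem}

\begin{proof}
By \eqref{NL} and \eqref{Str}, the contraction principle applies in a ball of $X_T$, with radius and $T$ depending only on $\|U_0\|_{\cH}$. The same estimates on successive short intervals give \eqref{Lip} and uniqueness. Since $G(u)\in L^2(0,T;L^b)$ and $u_t\in L^2(0,T;L^{b'})$, mollification in $x$ justifies the formula $\frac d{dt}\|u\|_p^p=p(G(u),u_t)$ and the multiplication of the equation by $u_t$. This gives \eqref{en}. As $F\ge0$, the norm $\|U(t)\|_{\cH}$ stays bounded, and the local construction can be repeated with a fixed step.
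\end{proof}

We denote the resulting semigroup on $\cH$ by $S(t)$, and its set of stationary points by $\mathcal N$. If $p(n-4)\le2n-4$, then \eqref{Str} shows that it is the semigroup of \cite{KS}. A global attractor is a compact, strictly invariant set that attracts every bounded set.

The decisive condition is that, for some $C_0$,
\begin{equation}\label{O}
\|\psi\|^2\le C_0\Big(\|(\Delta+\mu)\psi\|^2+\int_{\R^n}\alpha|\psi|^2dx\Big),\qquad\forall\psi\in H^2,\ \forall\mu\ge0 .
\end{equation}
This is the resolvent form of the observability of $e^{it\Delta}$ by $\sqrt\alpha$ in some time, see \cite{BZ,Mi}. Only the form \eqref{O} will be used.

\begin{theorem}\label{main}
Assume \eqref{as1}--\eqref{as2}. If $S(t)$ has a global attractor, then \eqref{O} holds. Conversely, assume \eqref{O} and one of the following:
\begin{itemize}
\item[(i)] $\alpha>0$ a.e. in $\R^n$;
\item[(ii)] $n\le7$ and $\int_B\alpha\,dx>0$ for every ball $B$;
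\item[(iii)] $h=0$.
\end{itemize}
Then $S(t)$ has a global attractor $\mathcal A$, equal to the unstable manifold $\mathcal M^u(\mathcal N)$. It is bounded in $H^4\times H^2$ and has finite fractal dimension in $\cH$. In case {\rm(iii)} there is $\gamma>0$ such that, for every $r>0$,
\begin{equation}\label{dec}
\|S(t)U_0\|_{\cH}\le C(r)e^{-\gamma t}\|U_0\|_{\cH}\qquad\text{if }\|U_0\|_{\cH}\le r,\ t\ge0 .
\end{equation}
\end{theorem}

\begin{theorem}\label{cex}
Assume \eqref{as1}, let $\alpha=0$ a.e. in some ball, and let $p=2$. There are $h\in C_0^\infty(\R^n)$ and a smooth, bounded, positive, nondecreasing $f$ such that \eqref{eq} has a nonstationary periodic solution and $S(t)$ has no global attractor.
\end{theorem}

Together, the two theorems give the following characterization.

\begin{corollary}
Let $n\le7$ and assume \eqref{as1}. A global attractor exists for all $p,f,h$ satisfying \eqref{as2} if and only if \eqref{O} holds and $\int_B\alpha\,dx>0$ for every ball $B$.
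\end{corollary}

\begin{remark}
By \cite{Wu} and scaling, \eqref{O} holds if $\alpha\ge\alpha_0>0$ on a nonempty open set invariant under a lattice $L\mathbb Z^n$. The exterior of a ball contains such a set, so Theorem \ref{main} contains \cite[Theorem 2.2]{KS}. It also covers the coefficient equal to $1$ on small balls of a fixed radius centred at the points of $\mathbb Z^n$, and to $e^{-|x|}$ elsewhere. For $n\le7$ it covers the indicator of any dense open periodic set, whose measure per cell can be arbitrarily small. For other examples of \eqref{O}, see \cite{GK}.
\end{remark}

\begin{remark}
We do not treat the critical exponent $p=2^*$ or the nonlinearity of \cite{AKS,KY}. For $n\ge8$ and $h\neq0$, we do not settle the case in which \eqref{O} holds and $\alpha$ vanishes on a set of positive measure but on no ball.
\end{remark}

\section{Proof of Theorem \ref{main}}

The first lemmas are versions of standard facts, stated with the uniformity that we need.

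\begin{lemma}\label{LS}
Suppose that the inequality in \eqref{O} holds for all $\mu\ge\mu_0$. Then for each $r>0$
\begin{equation}\label{band}
\|\psi\|\le C_r\|\sqrt\alpha\,\psi\|\qquad\text{if }\operatorname{supp}\widehat\psi\subset B(0,r),
\end{equation}
and \eqref{O} holds for all $\mu\ge0$, with another constant.
\end{lemma}

\begin{proof}
Test the inequality with $\psi=\chi((x-y)/R)e^{i\sqrt{\mu_0}x_1}$, where $0\ne\chi\in C_0^\infty(B(0,1))$. Since $\|(\Delta+\mu_0)\psi\|\le CR^{-1}\|\psi\|$, we get $\inf_y\int_{B(y,R)}\alpha\,dx>0$ for large $R$. Thus, for small $\eps>0$, the set $E=\{\alpha\ge\eps\}$ satisfies $\inf_y|E\cap B(y,R)|>0$. For such sets, the Logvinenko--Sereda theorem (see \cite{Ko}) states that $\|\psi\|\le C_r\|\psi\|_{L^2(E)}$ if $\operatorname{supp}\widehat\psi\subset B(0,r)$. This is \eqref{band}. For $\mu\le\mu_0$, apply \eqref{band} to the part of $\psi$ with frequencies $|\xi|^2\le\mu_0+1$. The remaining part has norm at most $\|(\Delta+\mu)\psi\|$.
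\end{proof}

From now on, until the proof of necessity at the end of this section, we assume \eqref{O}. Let $\cD$ be the set of all $\beta$ with $0\le\beta\le\|\alpha\|_\infty$ that satisfy \eqref{O} with the same $C_0$. It is translation invariant and weakly star sequentially compact in $L^\infty$.

\begin{lemma}\label{stab}
For every $\kappa_0\ge0$ there are $T_0,C>0$ such that, for all $\beta\in\cD$ and $\kappa\in[0,\kappa_0]$, the solutions of \eqref{lin} satisfy
\begin{gather}
\|W(T_0)\|_{\cH}\le\tfrac14\|W(0)\|_{\cH}+C\|Q\|_{Z_{T_0}},\label{contr}\\
\|w\|_{X_{T_0}}\le C\big(\|\sqrt\beta\,w_t\|_{L^2(0,T_0;L^2)}+\|Q\|_{Z_{T_0}}\big).\label{obs}
\end{gather}
\end{lemma}

\begin{proof}
Let $\Omega(r)=(r^2+\lambda+\kappa)^{1/2}$ and $\Lambda=\Omega(-\Delta)$. In the equivalent norm $|(w,v)|^2=\|\Lambda w\|^2+\|v\|^2$, the homogeneous equation defines a contraction semigroup. Let $\mathcal L$ be its generator. Suppose that $(i\tau-\mathcal L)W=R$, with $W=(w,v)$ and $\tau\ge0$. Then $\|\sqrt\beta v\|^2\le|R||W|$, and $z_\pm=v\pm i\Lambda w$ satisfy
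\[
\|(\tau\mp\Lambda)z_\pm\|\le\eta:=2|R|+\|\beta v\| .
\]
In particular, $\|z_-\|\le C\eta$. Choose $\mu\ge0$ with $\Omega(\mu)=\max\{\tau,\Omega(0)\}$. By convexity, $\Omega(|r-\mu|)-\Omega(0)\le|\Omega(r)-\tau|$ for $r\ge0$, whence
\[
(r-\mu)^2\le|\Omega(r)-\tau|^2+2\Omega(0)|\Omega(r)-\tau| .
\]
Therefore $\|(\Delta+\mu)z_+\|^2\le\eta^2+C\eta\|z_+\|$. Applying \eqref{O} to $z_+=2v-z_-$, we find $|W|^2\le C(|R|^2+\|\sqrt\beta v\|^2)$, and so $|W|\le C|R|$. Negative $\tau$ follow by conjugation.

A spectral point of $\mathcal L$ on $i\R$ would lie on the boundary of the spectrum and so be an approximate eigenvalue. Hence the resolvent exists on $i\R$ and is bounded there, uniformly in $\beta$ and $\kappa$. By the Gearhart--Pr\"uss theorem \cite{Pr}, a contraction semigroup on a Hilbert space with this property decays exponentially. We apply it to the orthogonal sum over all $(\beta,\kappa)$ and obtain uniform decay.

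Choose $T_0$ such that the semigroup at time $T_0$ has norm at most $\frac14$ in both norms. Then \eqref{contr} follows from \eqref{Str}. Moreover, the energy identity gives
\[
|W(0)|^2\le\big(\tfrac14|W(0)|+C\|Q\|_{Z_{T_0}}\big)^2+2\int_0^{T_0}\|\sqrt\beta w_t\|^2dt+C\|Q\|_{Z_{T_0}}\|w\|_{X_{T_0}} .
\]
Together with \eqref{Str}, this yields \eqref{obs}.
\end{proof}

Put $|w|_*=\sup_y\|w\|_{L^2(B(y,1))}$. We need a form of the vanishing lemma of Lions \cite{Li}.

\begin{lemma}\label{van}
If $p>2$, there is $\nu\in(0,1)$ such that
\[
\|w\|_{Y_T}+\sup_{[0,T]}\|w\|_p\le C_T\big(\sup_{[0,T]}|w|_*\big)^\nu\|w\|_{X_T}^{1-\nu}.
\]
\end{lemma}

\begin{proof}
Let $2<q<\min\{p,s,2+\frac4n\}$. Summing the Gagliardo--Nirenberg inequality over unit cubes gives $\|w\|_q^q\le C|w|_*^{q-2}\|w\|_{H^1}^2$. Now interpolate between $L^q$ and $L^{s_1}$, using \eqref{GN}, and between $L^q$ and $L^{p_1}$ with $p<p_1<2^*$.
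\end{proof}

We will repeatedly pass to the limit in the following way. Fix $\kappa_0$, the corresponding $T_0$, and $M>0$. Let the functions $u_k$ obey the bound
\begin{equation}\label{M}
\sup_{t\ge0}\|u(t+\cdot)\|_{X_{T_0}}\le M
\end{equation}
and solve $u_{ktt}+Au_k+\beta_ku_{kt}+g_k(t)G(u_k)=h_k$. Suppose that $\beta_k\in\cD$, $0\le g_k\le\kappa_0$, $h_k\to h_\infty$ in $L^2_{loc}$, and $\sqrt{\beta_k}u_{kt}\to0$ in $L^2(0,T;L^2)$ for all $T$. By the Rellich and Arzel\`a--Ascoli theorems, along a subsequence,
\[
u_k\to u\quad\text{in }C([0,T];L^p(B(0,r)))\quad\text{for all }T,r,
\]
and $g_k\to g$, $\beta_k\to\beta\in\cD$ weakly star. We call $u$ a \emph{local limit}. This convergence allows us to pass to the limit in $g_kG(u_k)$ and in $\beta_k(u_k(t)-u_k(0))$, so
\begin{equation}\label{lim}
u_{tt}+Au+g(t)G(u)=h_\infty,\qquad\beta u_t=0 .
\end{equation}
By weak lower semicontinuity and \eqref{Str}, $u$ belongs to every $X_T$ and satisfies \eqref{M}.

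\begin{lemma}\label{Liou}
Let $p>2$. Let $\cK$ be the set of all $u$ that satisfy \eqref{M} and \eqref{lim} with $h_\infty=0$, for some $\beta\in\cD$ and some measurable $g:[0,\infty)\to[0,\kappa_0]$. Then $\cK=\{0\}$.
\end{lemma}

\begin{proof}
The set $\cK$ is invariant under translations in $x$, forward translations in $t$, and local limits. Put
\[
I_j=[jT_0,(j+1)T_0],\qquad m_u(j,y)=\max_{t\in I_j}\|u(t)\|_{L^2(B(y,1))}.
\]

\textbf{Step 1 (A path of concentration).} By \eqref{obs} and Lemma \ref{van}, every $u\in\cK$ satisfies
\[
\|u\|_{X_{T_0}}\le C\|u\|_{Y_{T_0}}^\sigma\le C\big(\sup_ym_u(0,y)\big)^{\nu(\sigma-1)}\|u\|_{X_{T_0}},
\]
and likewise on each $I_j$. If $u$ vanishes on some $I_j$, then $u\equiv0$, because the uniqueness argument of Theorem \ref{WP} applies to \eqref{lim} in both time directions. So there is $\delta>0$ such that
\begin{equation}\label{bump}
\sup_ym_u(j,y)\ge2\delta\qquad\text{for all }u\in\cK\setminus\{0\},\ j\ge0 .
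\end{equation}
Furthermore, there is $L$ such that, if $u\in\cK$ and $m_u(0,0)\ge\delta$, then $m_u(1,y)\ge\delta$ for some $|y|\le L$. Otherwise a local limit of counterexamples would satisfy $m_u(0,0)\ge\delta$ and $\sup_ym_u(1,y)\le\delta$, contrary to \eqref{bump}.

Suppose now that $0\ne u\in\cK$. We obtain points $y_j$ with
\begin{equation}\label{path}
m_u(j,y_j)\ge\delta,\qquad|y_{j+1}-y_j|\le L .
\end{equation}
If $\{y_j\}$ is bounded, put $y(t)=0$. Otherwise let $y(t)$ be the piecewise linear path with $y(jT_0)=y_j$. In both cases $y'$ is bounded, and there is $R_0\ge1$ such that $B(y_j,1)\subset B(y(t),R_0)$ for all $j$ and $t\in I_j$.

\textbf{Step 2 (Virial estimates).} Let $e$ be a unit vector. Let $a(t,x)$ be Lipschitz in $t$, and smooth and compactly supported in $x$. The operator $\mathcal P_a=a\partial_e+\frac12(\partial_ea)$ is skew-symmetric, so $V_a=(u_t,\mathcal P_au)$ satisfies
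\begin{equation}\label{vir}
V_a'=V_{a_t}-(\Delta u,[\Delta,\mathcal P_a]u)-\Big(\frac12-\frac1p\Big)g\int\partial_ea\,|u|^pdx,
\end{equation}
where
\[
[\Delta,\mathcal P_a]u=2\nabla a\cdot\nabla\partial_eu+\Delta a\,\partial_eu+\nabla\partial_ea\cdot\nabla u+\tfrac12(\Delta\partial_ea)u .
\]
To justify \eqref{vir}, mollify in $x$ and use that, locally in time, $G(u)\in L^2(L^b)$ and $u,\nabla u\in L^2(L^{b'})$.

Fix $\chi\in C_0^\infty(B(0,2))$ with $0\le\chi\le1$ and $\chi=1$ on $B(0,1)$. For $R\ge R_0$ put $\chi_R=\chi((x-y(t))/R)$ and
\begin{gather*}
P(t)=\int u_t\big(\chi_R\nabla u+\tfrac12u\nabla\chi_R\big)dx,\\
\rho_R(t)=\int_{R\le|x-y(t)|\le2R}\big(u_t^2+|\nabla^2u|^2+|\nabla u|^2+u^2+|u|^p\big)dx .
\end{gather*}
The constants below do not depend on $R$, $e$ or $t$. The choice $a=\chi_R$ in \eqref{vir} gives
\begin{equation}\label{mom}
|P'|\le C\rho_R/R .
\end{equation}
Next take $a=e\cdot(x-y(t))\chi_R$, and write $V=V_a$, $v=\chi_Ru$. In $B(y(t),R)$ we have $[\Delta,\mathcal P_a]=2\partial_e^2$, $\partial_ea=1$ and $a_t=-e\cdot y'$. Also $(\Delta v,\partial_e^2v)\ge\|\partial_e^2v\|^2$ by Plancherel's theorem. Since $g\ge0$, we get
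\begin{equation}\label{vir2}
|V|\le CR,\qquad 2\|\partial_e^2v\|^2\le-V'+|e\cdot y'|\,|e\cdot P|+C\rho_R .
\end{equation}
By \eqref{path} and the bound on $\|u_t\|$, on a subinterval of $I_j$ of fixed length,
\[
\frac{\delta^2}4\le\int_{B(y_j,1)}v^2dx\le2\|v\|\|\partial_ev\|\le2\|v\|^{3/2}\|\partial_e^2v\|^{1/2}.
\]
Here we used the one-dimensional inequality $\sup v^2\le\|v\|\|v'\|$ on lines parallel to $e$. Hence there is $c>0$ such that $\int_J\|\partial_e^2v\|^2dt\ge c|J|$ for every interval $J\subset[0,\infty)$ with $|J|\ge3T_0$.

\textbf{Step 3 (The case $n\ge2$, or $\{y_j\}$ bounded).} Let $J=[t_0,t_0+KR]$ with $K\ge1+3T_0$, and let $\bar\rho$ be the mean of $\rho_R$ over $J$. If $n\ge2$, choose $e\perp P(t_0)$. Then $|e\cdot P|\le CK\bar\rho$ on $J$ by \eqref{mom}. If $\{y_j\}$ is bounded, then $y'=0$. In either case, averaging \eqref{vir2} over $J$ yields
\[
c\le C(K^{-1}+K\bar\rho).
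\]
Fixing $K$ large, we get $\bar\rho\ge c_1>0$ for all $t_0\ge0$ and $R\ge R_0$. Consequently
\[
\liminf_{T\to\infty}\frac1T\int_0^T\rho_R\,dt\ge c_1\qquad\text{for every }R\ge R_0 .
\]
This is impossible, since $\sum_{i\ge0}\rho_{2^iR_0}(t)$ is bounded uniformly in $t$.

\textbf{Step 4 (The case $n=1$ and $\{y_j\}$ unbounded).} Take a local limit $\tilde u\in\cK$ of $u(jT_0+\cdot,y_j+\cdot)$ along a subsequence with $|y_j|\to\infty$, and let $\tilde\beta$ be the limit coefficient. Then $m_{\tilde u}(0,0)\ge\delta$. Since $\beta u(t)=\beta u(0)$ and $u(0)\in L^2$, we also have $\tilde\beta\tilde u=0$.

The set $\{\tilde\beta>0\}$ has positive measure in every half-line, as we see by testing \eqref{O} with $\mu=0$ and slowly varying functions. So it has density points $x_0<-1$ and $x_1>1$. For $\psi\in C_0^\infty(0,\infty)$, the equation shows that $\tilde u_\psi=\int\psi\tilde u\,dt$ lies in $H^4(\R)\subset C^3(\R)$. Its zeros accumulate at $x_0$ and $x_1$. By Rolle's theorem, it vanishes at these points together with its first three derivatives. Therefore $\mathbf 1_{(x_0,x_1)}\tilde u(t)\in H^2$ for all $t$, and
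\[
A(\mathbf 1_{(x_0,x_1)}\tilde u_\psi)=\mathbf 1_{(x_0,x_1)}A\tilde u_\psi .
\]
Thus $\mathbf 1_{(x_0,x_1)}\tilde u$ is a nonzero element of $\cK$. Its sequence \eqref{path} is bounded, which Step 3 excludes.
\end{proof}

We now assume in addition one of (i)--(iii). Fix a nonempty sublevel set $\cB=\{\Phi\le c\}$. It is bounded and positively invariant, and every bounded set lies in a set of this form. Choose $\kappa_0\ge\sup_{\cB}f(\|u\|_p)$, then $T_0$ from Lemma \ref{stab}, and then $M$ such that \eqref{M} holds for the solutions in $\cB$.

\begin{lemma}\label{PS}
Let $U_k:[-k,\infty)\to\cB$ be solutions such that $\int_{-k}^k\|\sqrt\alpha\,u_{kt}\|^2dt\to0$. Then a subsequence of $u_k$ converges in $X_{T_0}$ to a time-independent function $\varphi$ with $(\varphi,0)\in\mathcal N$.
\end{lemma}

\begin{proof}
Let $g_k=f(\|u_k\|_p)$, and let $u$ be a local limit of $u_k$. It solves \eqref{lim} with $\beta=\alpha$ and $h_\infty=h$.

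\textbf{Step 1 (Under (i) or (ii), $u_t=0$).} This is clear under (i). Under (ii), we have $G(u)\in L^1(0,T;L^2)$. For $b=2$ this is already known. If $b<2$, then $5\le n\le7$ and $\sigma\ge\frac n{n-4}>2$, and the estimate in \eqref{GN} holds with $q=2\sigma$, $\theta=2/\sigma$, which suffices. By the equation, $\int\psi'u\,dt\in H^4\subset C(\R^n)$ for every $\psi\in C_0^\infty(0,\infty)$. This function vanishes a.e. on $\{\alpha>0\}$, hence on a dense set, hence everywhere. So $u_t=0$.

\textbf{Step 2 (The case $p>2$).} By Step 1, or by Lemma \ref{Liou} if $h=0$, the limit $u=\varphi$ is independent of $t$. We claim that $\sup_{[0,T_0]}|u_k-\varphi|_*\to0$. If not, there are $|y_k|\to\infty$ such that a subsequence of $u_k(\cdot,y_k+\cdot)$ has a nonzero local limit. Since $h(y_k+\cdot)\to0$ in $L^2_{loc}$, this limit belongs to $\cK$, contrary to Lemma \ref{Liou}.

By Lemma \ref{van} and \eqref{NL}, it follows that $N(u_k)\to N(\varphi)$ in $Z_{T_0}$. So $\varphi$ is a stationary solution, and \eqref{obs} applied to $u_k-\varphi$ gives the assertion.

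\textbf{Step 3 (The case $p=2$).} Here the $g_k$ are uniformly Lipschitz, so we may assume that $g_k\to g$ locally uniformly on $\R$. It is enough to show that $g$ equals a constant $\kappa$. Indeed, put $\varphi=(A+\kappa)^{-1}h$. Then $u_k-\varphi$ solves \eqref{lin} with $\beta=\alpha$ and $Q=(\kappa-g_k)u_k\to0$. So $u_k\to\varphi$ by \eqref{obs}, and $\kappa=f(\|\varphi\|)$.

If $h\ne0$, then $u$ is independent of $t$ by Step 1, and $Au+g(t)u=h$. Hence $u\ne0$ and $g$ is constant.

Let $h=0$. Fix a free ultrafilter on $\mathbb N$. Let $\mathbb L$ be the corresponding ultrapower of $L^2$, that is, the Hilbert space of bounded sequences in $L^2$, with the limit of the scalar products along the ultrafilter, modulo sequences of norm zero. Bounded operators on $L^2$ act on $\mathbb L$ termwise. The function $\mathbf u(t)=(u_k(t))_k$ is bounded and Lipschitz from $\R$ to $\mathbb L$. Let $E$ be the closed span of its values. Since $\sqrt\alpha\,\mathbf u(t)$ is independent of $t$,
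\begin{equation}\label{rank}
\dim\sqrt\alpha\,E\le1 .
\end{equation}
Fix $K>\kappa_0$. Testing the equation for $u_k$ with $\psi\in C_0^\infty(\R)$, we obtain
\[
(A+K)^{-1}\int_\R\big(-\psi''+(K-g)\psi\big)\mathbf u\,dt=\int_\R\psi\,\mathbf u\,dt .
\]
The integrals can be taken termwise, because their Riemann sums converge uniformly in $k$. By density, the identity holds for all $\psi\in W^{2,1}(\R)$. The inverse of $K-\partial_t^2$ has norm $1/K$ on $L^1(\R)$, so $K-\partial_t^2-g$ maps $W^{2,1}(\R)$ onto $L^1(\R)$. It follows that $(A+K)^{-1}E\subset E$.

Let $\Pi_r$ be the Fourier multiplier $\chi(\xi/r)$, with a radial cutoff $\chi$ as above. By the Weierstrass theorem it is a norm limit of polynomials in $(A+K)^{-1}$. Hence the linear span $E_0$ of $\bigcup_r\Pi_rE$ lies in $E$. By \eqref{band}, $\sqrt\alpha$ is injective on $E_0$. So $\dim E_0\le1$ by \eqref{rank}, and $E_0$ is closed. The bound in $H^2$ gives $\|\mathbf u(t)-\Pi_r\mathbf u(t)\|_{\mathbb L}\le Cr^{-2}$, and therefore $\mathbf u(t)\in E_0$. By injectivity, $\mathbf u$ is constant, and so is $g(t)=f(\|\mathbf u(t)\|_{\mathbb L})$.
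\end{proof}

The next theorem gives the asymptotic compactness, together with an estimate from which the properties of the attractor will follow.

\begin{theorem}\label{QS}
There are $C,\gamma,L>0$ such that the difference $w=u-v$ of any two solutions starting in $\cB$ satisfies
\begin{equation}\label{qs}
\|W(t)\|_{\cH}\le Ce^{-\gamma t}\|W(0)\|_{\cH}+C\sup_{[0,t]}\|w\|_{L^2(B(0,L))},\qquad t\ge0 .
\end{equation}
Moreover, there are $t_*>0$ and $m\in\mathbb N$ such that, for every $j$, the set $S(jt_*)\cB$ can be covered by $m^j$ sets of diameter at most $2^{-j}\operatorname{diam}\cB$. In particular, $S(t)$ is asymptotically compact.
\end{theorem}

\begin{proof}
\textbf{Step 1 (Intervals of small dissipation).} We claim that there is $L\in\mathbb N$ with the following property. If $U,V:[-L,\infty)\to\cB$ are solutions and
\begin{equation}\label{good}
\int_{-L}^L\big(\|\sqrt\alpha\,u_t\|^2+\|\sqrt\alpha\,v_t\|^2\big)dt\le\frac1L,
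\end{equation}
then
\begin{equation}\label{half}
\|W(T_0)\|_{\cH}\le\tfrac12\|W(0)\|_{\cH}+L\sup_{[0,T_0]}\|w\|_{L^2(B(0,L))}.
\end{equation}
Suppose that $u_k,v_k$ violate this for $L=k$. Put $d_k=\|U_k(0)-V_k(0)\|_{\cH}>0$ and $w_k=(u_k-v_k)/d_k$. By \eqref{Lip}, $w_k$ is bounded in $X_{T_0}$. Thus
\begin{equation}\label{bad}
\|W_k(T_0)\|_{\cH}>\tfrac12,\qquad\sup_{[0,T_0]}\|w_k\|_{L^2(B(0,k))}\le C/k .
\end{equation}
By Lemma \ref{PS}, along a subsequence, $u_k$ and $v_k$ converge in $X_{T_0}$ to stationary solutions. These coincide by \eqref{bad}, and we denote them by $\varphi$.

Let $\kappa=f(\|\varphi\|)$ if $p=2$, and $\kappa=0$ if $p>2$. Then $w_k$ solves \eqref{lin} with $\beta=\alpha$ and $Q=-Q_k^1-Q_k^2$, where
\[
Q_k^1=f(\|u_k\|_p)\frac{G(u_k)-G(v_k)}{d_k}-\kappa w_k,\qquad Q_k^2=\frac{f(\|u_k\|_p)-f(\|v_k\|_p)}{d_k}\,G(v_k).
\]
We show that both terms tend to zero in $Z_{T_0}$. For $Q_k^1$ this is clear if $p=2$. If $p>2$, then
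\[
|Q_k^1|\le C\big(|\varphi|^{\sigma-1}+|u_k-\varphi|^{\sigma-1}+|v_k-\varphi|^{\sigma-1}\big)|w_k| .
\]
By H\"older's inequality, the last two terms tend to zero. The first has norm at most
\[
C\|\varphi\|_{L^s(|x|>r)}^{\sigma-1}+C\|\chi(\cdot/r)w_k\|_{Y_{T_0}} .
\]
We let $k\to\infty$, using Lemma \ref{van} and \eqref{bad}, and then $r\to\infty$.

The scalar factor in $Q_k^2$ is bounded, so $Q_k^2\to0$ if $\varphi=0$. If $\varphi\ne0$, then $\|u_k\|_p$ and $\|v_k\|_p$ are bounded below for large $k$, and this factor is at most
\[
\frac C{d_k}\big|\|u_k\|_p^p-\|v_k\|_p^p\big|\le C\int(|u_k|+|v_k|)^{p-1}|w_k|\,dx .
\]
This tends to zero uniformly on $[0,T_0]$. Indeed, uniformly in $t$, we have $u_k,v_k\to\varphi$ in $L^p$, while $w_k$ is bounded in $L^p$ and tends to zero in $L^p_{loc}$.

Now \eqref{contr} gives $\|W_k(T_0)\|_{\cH}\le\frac14+o(1)$, contrary to \eqref{bad}.

\textbf{Step 2 (Iteration).} Call $j$ good if $jT_0\ge L$ and \eqref{good} holds for the solutions shifted by $jT_0$. By \eqref{en}, the total dissipation is bounded on $\cB$. So the number of indices that are not good is bounded by a constant depending only on $\cB$. We pass from $jT_0$ to $(j+1)T_0$ by \eqref{half} if $j$ is good, and by \eqref{Lip} otherwise. Summing a geometric series, and using \eqref{Lip} for intermediate times, we obtain \eqref{qs}.

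\textbf{Step 3 (Covering).} This step is the usual one for quasi-stable systems, cf. \cite{CL}. Choose $t_*$ with $Ce^{-\gamma t_*}\le\frac14$. Let $E\subset\cB$ have diameter at most $d$, and fix a solution $v$ starting in $E$. By \eqref{Lip}, the functions $(u-v)/d$ with $U(0)\in E$ lie in a compact subset of $C([0,t_*];L^2(B(0,L)))$ that does not depend on $E$ or $d$. Cover this compact set by $m$ sets of diameter at most $1/(4C)$. By \eqref{qs}, $S(t_*)E$ is then the union of $m$ subsets of $\cB$ of diameter at most $d/2$. Induction gives the stated covering. Since $S(t)\cB\subset S(jt_*)\cB$ for $t\ge jt_*$, every sequence $S(t_k)U_k$ with $U_k\in\cB$ and $t_k\to\infty$ is totally bounded.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{main}]
\textbf{Existence and dimension.} The Lyapunov function $\Phi$ is strict. Indeed, if it is constant along a solution, then $\alpha u_t=0$. Under (i) or (ii), Step 1 of Lemma \ref{PS} gives $u_t=0$. Stationary points satisfy $\|A^{1/2}\varphi\|^2\le(h,\varphi)$, so $\mathcal N$ is bounded, and $\mathcal N=\{0\}$ under (iii). In that case Lemma \ref{PS}, applied to $U(k+\cdot)$, shows that the constant value of $\Phi$ is zero, and thus $U=0$.

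By \cite[Corollary 7.5.7]{CL}, an asymptotically compact semigroup with a strict Lyapunov function has the global attractor $\mathcal M^u(\mathcal N)$, provided that this function is bounded on bounded sets, its sublevel sets are bounded, and $\mathcal N$ is bounded. So $\mathcal A$ exists. Taking $\cB\supset\mathcal A$ in Theorem \ref{QS}, we see that its fractal dimension is at most $\log_2m$.

\textbf{Regularity.} Let $U$ be a complete trajectory in $\mathcal A$. Apply \eqref{qs} to $U(\cdot+\tau)$ and $U$, and send the initial time to $-\infty$. Since $\|u_t\|$ is bounded, we get $\|U(t+\tau)-U(t)\|_{\cH}\le C|\tau|$. So $(u_t,u_{tt})$ is bounded in $\cH$, and $Au+N(u)$ is bounded in $L^2$, for a.e. $t$.

It remains to bound $u$ in $L^{2\sigma}$, which is immediate if $2\sigma\le2^*$. Otherwise, suppose that $u$ is bounded in $L^q$ with $2^*\le q<2\sigma$. By elliptic regularity, $u$ is bounded in
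\[
H^4+W^{4,q/\sigma}\subset L^{q_1},\qquad\frac1{q_1}=\max\Big\{\frac\sigma q-\frac4n,\frac1{2\sigma}\Big\}.
\]
Since $\frac1q-(\frac\sigma q-\frac4n)\ge\frac4n-\frac{p-2}{2^*}>0$, we reach $2\sigma$ from $2^*$ in finitely many steps. Hence $U(t)$ is bounded in $H^4\times H^2$ for a.e. $t$, and for all $t$ by continuity in $\cH$. The bound does not depend on the trajectory.

\textbf{Decay.} Let $h=0$. Then $\Phi\le0$ on $\mathcal M^u(\{0\})$, so $\mathcal A=\{0\}$. Take $\kappa=f(0)$ if $p=2$ and $\kappa=0$ otherwise, and choose $T_0$ for $\kappa_0=f(0)$. By \eqref{NL} and \eqref{Lip}, $\|N(u)-\kappa u\|_{Z_{T_0}}=o(\|U_0\|_{\cH})$ as $U_0\to0$. So \eqref{contr} gives $\|S(T_0)U_0\|_{\cH}\le\frac12\|U_0\|_{\cH}$ in a small ball. Every bounded set enters this ball in finite time, and \eqref{dec} follows with the help of \eqref{Lip}.

\textbf{Necessity of \eqref{O}.} Now assume only \eqref{as1}--\eqref{as2}. The functional $\Phi$ is coercive and weakly lower semicontinuous, so it attains its minimum at some point $(\varphi,0)$. By \eqref{en}, the solution starting there consists of minimizers. So it has $u_t=0$, and $\varphi$ is stationary.

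Suppose that \eqref{O} fails. By Lemma \ref{LS}, there are $\mu_k\to\infty$ and real $\psi_k$ with
\[
\|\psi_k\|\to1,\qquad\|(\Delta+\mu_k)\psi_k\|+\|\sqrt\alpha\,\psi_k\|\to0 .
\]
After removing a part that tends to zero in $L^2$, we may assume that $\widehat\psi_k$ is supported in $\{||\xi|^2-\mu_k|\le1\}$. Then $w_k=\mu_k^{-1}\sin(\mu_kt)\psi_k$ satisfies, uniformly in $t$,
\[
\|w_{ktt}+Aw_k+\alpha w_{kt}\|\to0,\qquad\|w_k\|\to0,\qquad\|W_k\|_{\cH}\to1 .
\]
By \eqref{Str}, $w_k$ is bounded in every $X_T$. It tends to zero in $Y_T\cap C([0,T];L^p)$, trivially if $p=2$ and by Lemma \ref{van} if $p>2$. By \eqref{NL}, $\varphi+w_k$ solves the equation up to an error that tends to zero in $Z_T$. Hence \eqref{Lip} and a diagonal argument give $t_k\to\infty$ such that
\[
S(t_k)(\varphi,\psi_k)-(\varphi,0)-W_k(t_k)\to0\quad\text{in }\cH .
\]
The vectors $W_k(t_k)$ tend weakly to zero, because their frequencies go to infinity, while their norms tend to $1$. So $S(t_k)(\varphi,\psi_k)$ has no convergent subsequence, and there is no global attractor.
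\end{proof}

\section{Proof of Theorem \ref{cex}}

We will construct a periodic solution supported in the undamped ball. Through the nonlocal term, it makes the stiffness of the whole plate oscillate, and this causes parametric resonance at infinity. The first lemma shows that the classical resonance of Mathieu's equation survives any small damping, however rough.

\begin{lemma}\label{res}
For every $C_1$ there is $\eps_0>0$ with the following property. Let $0<\eps<\eps_0$, $\omega>0$, $D=\omega^{-2}\Delta^2+\frac12$ and $0\le\beta(x)\le\eps^2$. Let $a$ be continuous, even and $\pi$-periodic, with $|a(\tau)-\eps\cos2\tau|\le C_1\eps^2$. Then the time-$\pi$ map $M_0$ of
\begin{equation}\label{Hill}
w_{\tau\tau}+\beta w_\tau+(D+a(\tau))w=0
\end{equation}
has essential spectral radius greater than $1$ in $\cH$.
\end{lemma}

\begin{proof}
We look for approximate solutions $e^{\gamma\tau}y$ with $y(\tau+\pi)=-y(\tau)$. Let $\mathbb Y$ be the real Hilbert space of such $L^2$-valued functions, with $\langle y,y\rangle=\frac2\pi\int_0^\pi\|y\|^2d\tau$. Its elements are Fourier series in $\cos m\tau$ and $\sin m\tau$ with odd $m>0$. Let
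\[
\mathbb D=\{y\in\mathbb Y:\ y_\tau\in\mathbb Y,\ y_{\tau\tau}+Dy\in\mathbb Y\},
\]
with the graph norm. Put $e_\pm=(\cos\tau\pm\sin\tau)/\sqrt2$, and define isometries $E_\pm:L^2\to\mathbb Y$ by $E_\pm\psi=e_\pm\psi$. For $\gamma\ge\eps/8$, consider the following operators from $\mathbb D$ to $\mathbb Y$:
\[
\mathcal T_0=(\partial_\tau+\gamma)^2+\beta(\partial_\tau+\gamma)+D,\qquad\mathcal T=\mathcal T_0+a,\qquad\mathcal T_1=\mathcal T-\eps E_+E_-^* .
\]

\textbf{Step 1 (Invertibility of $\mathcal T_1$).} On the mode $e^{im\tau}$, the operator $\mathcal T_0$ is a self-adjoint operator plus $im(2\gamma+\beta)$. So its inverse there has norm at most $1/(2\gamma|m|)$, and $\mathcal T_0$ is an isomorphism.

Define a skew-adjoint isometry $H$ of $\mathbb Y$ by $H\cos m\tau=-\sin m\tau$ and $H\sin m\tau=\cos m\tau$. Computing mode by mode, we find
\[
\langle\mathcal T_0y,Hy\rangle=\langle(2\gamma+\beta)y_\tau,Hy\rangle\ge2\gamma\langle y,y\rangle .
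\]
Multiplication by $\cos2\tau$ is the sum of $\frac12(E_+E_-^*+E_-E_+^*)$ and a symmetric operator that couples the modes $m$ and $m+2$ and commutes with $H$. Also $He_+=e_-$ and $He_-=-e_+$. With $y_\pm=E_\pm^*y$, we therefore have
\[
\langle y\cos2\tau,Hy\rangle=\tfrac12(\|y_+\|^2-\|y_-\|^2),\qquad\langle E_+y_-,Hy\rangle=-\|y_-\|^2 .
\]
Thus $\langle(\mathcal T_1-\mathcal T_0)y,Hy\rangle\ge-C_1\eps^2\langle y,y\rangle$. For small $\eps$, every operator on the segment from $\mathcal T_0$ to $\mathcal T_1$ is then bounded below by $\gamma$ in $\mathbb Y$. Since $\mathcal T_1-\mathcal T_0$ is bounded on $\mathbb Y$, the method of continuity shows that $\mathcal T_1$ is an isomorphism, with $\|\mathcal T_1^{-1}\|_{\mathbb Y\to\mathbb Y}\le1/\gamma$.

\textbf{Step 2 (A Birman--Schwinger reduction).} Put $\Gamma(\gamma)=-\eps E_-^*\mathcal T_1^{-1}E_+$. This operator on $L^2$ is norm continuous in $\gamma$, and $\|\Gamma(\eps)\|\le1$. Let $(Jy)(\tau)=y(-\tau)$. Since $a$ is even and $JE_\pm=E_\mp$, the operator $J\mathcal T_1$ is symmetric. Hence $\Gamma=-\eps E_-^*(J\mathcal T_1)^{-1}E_-$ is self-adjoint.

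Take unit vectors $\psi_k\rightharpoonup0$ with $(D-1)\psi_k\to0$, and let $e_3=(\cos3\tau-\sin3\tau)/\sqrt2$. We have
\[
e_-'=-e_+,\qquad e_-\cos2\tau=\tfrac12(e_++e_3),\qquad e_3''+e_3=-8e_3 .
\]
So, for $\gamma=\eps/8$,
\[
\mathcal T_1\Big[\Big(e_-+\frac\eps{16}e_3\Big)\psi_k\Big]=-\frac{3\eps}4E_+\psi_k+O(\eps^2)+o(1),\qquad k\to\infty,
\]
where the constant in $O(\eps^2)$ depends only on $C_1$. Applying $E_-^*\mathcal T_1^{-1}$, we get $\Gamma\psi_k=\frac43\psi_k+O(\eps)+o(1)$. For small $\eps$, the maximum of the essential spectrum of $\Gamma(\eps/8)$ therefore exceeds $1$. By self-adjointness this maximum is continuous in $\gamma$, so it equals $1$ for some $\gamma\in(\eps/8,\eps]$.

\textbf{Step 3 (Approximate Floquet solutions).} For this $\gamma$, choose unit vectors $\phi_k\rightharpoonup0$ with $(\Gamma-1)\phi_k\to0$, and put $y_k=-\eps\mathcal T_1^{-1}E_+\phi_k$. Then
\[
y_k\rightharpoonup0\ \text{in }\mathbb D,\qquad\|E_-^*y_k\|\to1,\qquad\mathcal Ty_k=\eps E_+(\Gamma-1)\phi_k\to0 .
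\]
On $\mathbb D$ we have $\|D^{1/2}y\|_{\mathbb Y}^2=\|y_\tau\|_{\mathbb Y}^2+\langle y_{\tau\tau}+Dy,y\rangle$. So the states $W_k$ of $w_k=e^{\gamma\tau}y_k$ tend weakly to zero in $L^2(0,\pi;\cH)$, with norms bounded below. The $w_k$ solve \eqref{Hill} up to an error that tends to zero in $L^2(0,\pi;L^2)$. By the energy estimates, forward and backward in time, $W_k(0)$ tends weakly to zero in $\cH$, its norm is bounded below for large $k$, and
\[
M_0W_k(0)=W_k(\pi)+o(1)=-e^{\pi\gamma}W_k(0)+o(1).
\]
Hence $M_0+e^{\pi\gamma}$ is not a Fredholm operator.
\end{proof}

The second lemma passes from the linearization to the nonlinear map. Its proof combines the instability argument of \cite[Section 5.1]{He} with the Lyapunov--Perron method.

\begin{lemma}\label{inst}
Let $\Psi$ be a map of a real Hilbert space, of class $C^2$ near its fixed point $0$. Suppose that $M=\Psi'(0)$ has essential spectral radius $r>1$. Then there are $x^\ell\to0$ such that the sequence of iterates $\{\Psi^\ell(x^\ell)\}_{\ell\ge1}$ has no convergent subsequence.
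\end{lemma}

\begin{proof}
Take $\zeta$ in the essential spectrum with $|\zeta|=r$. It is a boundary point of the spectrum of $M$ in the Calkin algebra, so $M-\zeta$ has no left inverse modulo compact operators. Hence there are complex unit vectors $e_k\rightharpoonup0$ with $(M-\zeta)e_k\to0$. Multiplying by $i$ if necessary, we may assume that $\|\operatorname{Re}e_k\|\ge\frac12$.

The spectrum of $M$ in $\{|z|>r\}$ is discrete, so it misses some circle of radius $\rho\in(r,r^2)$. The spectral projections $P_s$, $P_u$ for the inside and the outside of this circle satisfy $\|M^jP_s\|\le C\rho^j$ for $j\ge0$ and $\|M^jP_u\|\le C\rho^j$ for $j\le0$.

Let $\delta>0$ be small. Given $\ell$, put $y_j=\delta\operatorname{Re}(\zeta^{j-\ell}e_k)$ for $0\le j\le\ell$. Here $k=k_\ell\ge\ell$ is so large that $\|My_j-y_{j+1}\|\le\delta^2r^{-2\ell}$ for $j<\ell$. Put $Q_i(z)=\Psi(y_i+z_i)-y_{i+1}-Mz_i$. The points $x_j=y_j+z_j$ form an orbit of $\Psi$ if
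\begin{equation}\label{LP}
z_j=\sum_{i=0}^{j-1}M^{j-1-i}P_sQ_i(z)-\sum_{i=j}^{\ell-1}M^{j-1-i}P_uQ_i(z),\qquad0\le j\le\ell .
\end{equation}
Let $[z]=\max_jr^{\ell-j}\|z_j\|$. On the ball $[z]\le\delta$, Taylor's formula gives
\[
\|Q_i(z)\|\le C\delta^2r^{2(i-\ell)},\qquad\|Q_i(z)-Q_i(z')\|\le C\delta r^{2(i-\ell)}[z-z'] .
\]
Moreover, $\sum_{i<\ell}\rho^{j-i}r^{2(i-\ell)}\le Cr^{j-\ell}$, because $r<\rho<r^2$. So, for a small $\delta$ independent of $\ell$, the contraction principle gives a solution of \eqref{LP} with $[z]\le C_2\delta^2<\delta/4$.

Take $x^\ell=x_0$. Then $\|x^\ell\|\le2\delta r^{-\ell}$ and $\|\Psi^\ell(x^\ell)-\delta\operatorname{Re}e_{k_\ell}\|\le C_2\delta^2$. The limit of a convergent subsequence of $\Psi^\ell(x^\ell)$ would have norm at least $\delta/2-C_2\delta^2$. Since $e_k\rightharpoonup0$, its norm would also be at most $C_2\delta^2$. This is impossible.
\end{proof}

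\begin{proof}[Completion of the proof of Theorem \ref{cex}]
For small $\eps>0$, the solution of $a_0''+4a_0+a_0^2=0$ with $a_0(0)=\eps$, $a_0'(0)=0$ is even and has period $\pi\varrho$, where $\varrho=1+O(\eps)$. Thus $a(\tau)=\varrho^2a_0(\varrho\tau)$ is even and $\pi$-periodic, and
\[
a''+4\varrho^2a+a^2=0,\qquad a=\eps\cos2\tau+O(\eps^2).
\]
Fix $\eps$ so small that Lemma \ref{res} applies, $|a|<\frac14$ and $\varrho>\frac12$.

Let $\varphi_1$ be a real smooth function with $\|\varphi_1\|=1$, compactly supported in a ball where $\alpha=0$. For large $\omega$ put
\[
\varphi_0=\big(4\varrho^2-\tfrac12\big)\omega^2\varphi_1-\Delta^2\varphi_1,\qquad h=\big(\Delta^2+\tfrac12\omega^2\big)\varphi_0 .
\]
Fix $\omega$ so large that $\omega^2>4\lambda$, $\|\alpha\|_\infty\le\omega\eps^2$ and $(\varphi_0,\varphi_1)>\omega^2/4$. On the interval $|z|\le\omega^2/4$, the function $z\mapsto\|\varphi_0+z\varphi_1\|$ is then smooth and positive, with positive derivative. So there is a smooth, bounded, positive, nondecreasing $f$ such that
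\[
f(\|\varphi_0+z\varphi_1\|)=\tfrac12\omega^2-\lambda+z,\qquad|z|\le\omega^2/4 .
\]

Let $z(t)=\omega^2a(\omega t)$ and $u^*=\varphi_0+z(t)\varphi_1$. Then $z''=-4\varrho^2\omega^2z-z^2$ and $\alpha u^*_t=0$. The terms with $z^2$ cancel, and we find
\[
u^*_{tt}+Au^*+N(u^*)=h+z\Big(\Delta^2\varphi_1+\big(\tfrac12-4\varrho^2\big)\omega^2\varphi_1+\varphi_0\Big)=h .
\]
So $u^*$ is a nonstationary solution of period $\pi/\omega$.

The map $N$ is smooth on $L^2\setminus\{0\}$, and $u^*(t)\ne0$ for all $t$. Hence $S(\pi/\omega)$ is smooth near its fixed point $U^*(0)$. Its derivative there is the period map of
\[
w_{tt}+\alpha w_t+\big(\Delta^2+\tfrac12\omega^2+z(t)\big)w+\frac{f'(\|u^*\|)}{\|u^*\|}(u^*,w)u^*=0 .
\]
The last term has rank one. By Duhamel's formula and dominated convergence, omitting it changes the period map by a compact operator. In the variable $\tau=\omega t$, the remaining equation is \eqref{Hill} with $\beta=\alpha/\omega$. By Lemmas \ref{res} and \ref{inst}, there are $U_\ell\to U^*(0)$ such that $S(\ell\pi/\omega)U_\ell$ has no convergent subsequence. Therefore $S(t)$ has no global attractor.
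\end{proof}

\end{document}
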